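\documentclass{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title[Zeros of iterated derivatives of random polynomials]{A short proof of almost sure convergence for the zeros of iterated derivatives of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the polynomial $P_n$ whose roots are the first $n$ terms of an i.i.d.\ sequence with an arbitrary law $\mu$ on $\C$. Michelen and Vu proved that, almost surely, the zeros of every fixed derivative $P_n^{(k)}$ are asymptotically distributed according to $\mu$. We give a short, self-contained proof. A deterministic argument handles all $k$ at once as soon as $P_n'/P_n$ blows up on every disk, and this condition follows from the transience of random walk in three dimensions.
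\end{abstract}

\maketitle

\section{Introduction}

Fix a probability measure $\mu$ on $\C$ and draw $Z_1,Z_2,\ldots$ independently from it. For $n>k\ge1$ put
\[
P_n(z):=\prod_{j=1}^n(z-Z_j),\qquad
\mu_n:=\frac1n\sum_{j=1}^n\delta_{Z_j},\qquad
\nu_n^{(k)}:=\frac1{n-k}\sum_{\rho\,:\,P_n^{(k)}(\rho)=0}\delta_\rho\,.
\]
By the law of large numbers, $\mu_n\to\mu$ weakly almost surely. The question is whether this limit survives differentiation.

It was raised for $k=1$ by Pemantle and Rivin \cite{PR}, who gave a positive answer when $\mu$ has finite $1$-energy. Convergence in probability for every $\mu$ is due to Kabluchko \cite{Kab} for $k=1$, and to Byun, Lee and Reddy \cite{BLR} for fixed $k$. Angst, Malicet and Poly \cite{AMP} obtained almost sure convergence for $k=1$, and Michelen and Vu \cite{MV} then proved the following.

\begin{theorem}\label{thm:main}
Let $\mu$ be any probability measure on $\C$. With probability one, for every fixed $k\ge1$ the measures $\nu_n^{(k)}$ converge weakly to $\mu$ as $n\to\infty$.
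\end{theorem}

The order $k$ may also be allowed to grow. Angst, Nguyen and Poly \cite{ANP} reached $k=o(n/\log n)$ for large classes of measures, and Zhu \cite{Zhu} recently reached $k=o(n)$ for all $\mu$. This note gives a simpler proof of Theorem~\ref{thm:main} and makes no claim about growing $k$. We describe the idea in Section~\ref{ss:outline}, carry out the deterministic part in Section~\ref{sec:det}, and supply the probability in Section~\ref{sec:proof}.

\subsection{Outline of the proof and comparison with earlier work}\label{ss:outline}

The difficulty in Theorem~\ref{thm:main} is to keep $P_n^{(k)}/P_n$ from being too small. At a fixed point this ratio is a polynomial of degree $k$ in the variables $1/(z-Z_j)$, so one is led to a non-linear anti-concentration problem. In \cite{MV} it is solved by decoupling at $2^{k+2}k$ points. The result is then fed into the scheme of \cite{AMP}, which uses Jensen's formula, almost sure upper bounds on generic circles, and a comparison of measures on the Riemann sphere through M\"obius transformations. The proof in \cite{Zhu} uses compactness of subharmonic functions, a dichotomy according to whether $\mu$ is carried by a polar set, Warren's bound on sign patterns, and the Vapnik--Chervonenkis inequality.

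None of these tools is needed for fixed $k$ if one compares suprema over disks instead of values at points. Suppose that $P_n^{(k)}$ is negligible compared with $P_n$ on a disk. Then a multiple of $P_n$ is close there to a polynomial of degree less than $k$, which forces the \emph{first} logarithmic derivative $P_n'/P_n$ to be bounded on a smaller disk. This leads to a criterion whose hypothesis does not involve $k$. We write $\|g\|_D$ for the supremum of $|g|$ on $D$.

\begin{prop}\label{prop:criterion}
For each $n\ge 1$ let $p_n$ be a polynomial of degree $n$, and assume that
\begin{equation}\label{eq:H}
\lim_{n\to\infty}\|p_n'/p_n\|_D=\infty\qquad\text{for every disk }D\subset\C\,.
\end{equation}
Then for every $k\ge1$ and every smooth, compactly supported function $f$ on $\C$,
\[
\sum_{\rho\,:\,p_n^{(k)}(\rho)=0}f(\rho)-\sum_{\zeta\,:\,p_n(\zeta)=0}f(\zeta)=o(n)\,.
\]
\end{prop}

Some hypothesis is necessary, as $p_n=z^n-1$ shows. For our random polynomials, the values of $P_n'/P_n=\sum_j 1/(z-Z_j)$ at three points of $D$ form a random walk. Unless $\mu$ has finite support, this walk has dimension at least three and therefore escapes to infinity, which gives \eqref{eq:H}.

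The use of three points, together with the non-degeneracy argument that goes with it, is due to Angst, Malicet and Poly \cite{AMP}. Transience in dimension three is a classical theorem of Chung and Fuchs \cite{CF}; we include the standard Fourier proof, in the manner of Esseen \cite{Ess} and \cite{AMP}. Counting zeros by Green's formula follows Kabluchko \cite{Kab}. Our contribution is Proposition~\ref{prop:criterion} and its elementary proof. Its closest relatives are the deterministic comparisons between the zeros of a function and of its derivative made by Totik \cite{Tot} and Eremenko \cite{Ere} using potential theory. The device of splitting off the Taylor polynomial of degree less than $k$ also appears in \cite{Zhu}.

\subsection{Notation}

Disks are open and have finite positive radius, and $D(z,r)$ is the disk with center $z$ and radius $r$. We set $\|g\|_D=\infty$ when $g$ has a pole in $D$. Sums and products over zeros count multiplicity. Lebesgue measure on $\C$ is denoted by $\lambda$.

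\section{Comparing zeros via a reverse Cauchy estimate}\label{sec:det}

Cauchy's estimate bounds a derivative in terms of the function. Under \eqref{eq:H} there is also a bound in the opposite direction.

\begin{lemma}\label{lem:reverse}
Assume \eqref{eq:H}. For every disk $D$ and every $k\ge1$ there is a constant $C$ such that
\[
\|p_n\|_D\le C\,\|p_n^{(k)}\|_D\qquad\text{for all }n\ge k\,.
\]
\end{lemma}

\begin{proof}
Write $D=D(a,s)$ and $q_n=p_n/\|p_n\|_D$. No $q_n^{(k)}$ with $n\ge k$ vanishes identically, so if the lemma fails then $\|q_n^{(k)}\|_D\to0$ along a subsequence. Let $T_n$ be the Taylor polynomial of $q_n$ at $a$ of degree at most $k-1$. Along the subsequence, Taylor's formula gives
\[
\|q_n-T_n\|_D\le\frac{s^k}{k!}\,\|q_n^{(k)}\|_D\to0\,,
\]
and so $\|T_n\|_D\to1$. The $T_n$ lie in a finite-dimensional space. Hence along a further subsequence $T_n$, and with it $q_n$, converges uniformly on $D$ to a polynomial $T$ with $\|T\|_D=1$.

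Choose a disk $D'$ whose closure lies in $D$ and contains no zero of $T$. Along the last subsequence, $p_n'/p_n=q_n'/q_n$ converges uniformly on $D'$ to the bounded function $T'/T$. This contradicts \eqref{eq:H}.
\end{proof}

To return from suprema to values at points we use the following bound.

\begin{fact}\label{fact:sup}
If $q$ is a polynomial and $q(z)\ne0$, then for all $r>0$,
\[
\log\|q\|_{D(z,r)}\le\log|q(z)|+\sum_{w\,:\,q(w)=0}\frac{r}{|z-w|}\,.
\]
\end{fact}

\begin{proof}
For $u\in D(z,r)$ we have $|q(u)/q(z)|=\prod_w|u-w|/|z-w|\le\prod_w(1+r/|z-w|)$. Now take logarithms and use $\log(1+t)\le t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $K$ be the support of $f$ and fix $r>0$. Cover $K$ by finitely many disks of radius $r/2$, and note that any of them which contains $z$ lies inside $D(z,r)$. Lemma~\ref{lem:reverse}, applied to these disks, and Cauchy's estimate give respectively
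\[
|p_n(z)|\le C_r\,\|p_n^{(k)}\|_{D(z,r)}
\qquad\text{and}\qquad
|p_n^{(k)}(z)|\le C_r\,\|p_n\|_{D(z,r)}
\]
for all $z\in K$ and $n\ge k$, where $C_r\ge1$ depends on neither $z$ nor $n$. Apply Fact~\ref{fact:sup} to both right-hand sides. For every $z\in K$ other than the at most $2n$ zeros $w$ of $p_np_n^{(k)}$, we obtain
\begin{equation}\label{eq:pointwise}
\Big|\log|p_n^{(k)}(z)|-\log|p_n(z)|\Big|\le\log C_r+\sum_w\frac{r}{|z-w|}\,.
\end{equation}
Splitting according to whether $|z-w|\le1$ shows that $\int_K|z-w|^{-1}\,d\lambda(z)\le A:=2\pi+\lambda(K)$ for every $w\in\C$. Green's formula $f(w)=\frac1{2\pi}\int\log|z-w|\,\Delta f(z)\,d\lambda(z)$ and \eqref{eq:pointwise} therefore yield
\[
\Big|\sum_\rho f(\rho)-\sum_\zeta f(\zeta)\Big|
=\frac1{2\pi}\Big|\int_K\big(\log|p_n^{(k)}|-\log|p_n|\big)\,\Delta f\,d\lambda\Big|
\le\frac{\|\Delta f\|_K}{2\pi}\big(\lambda(K)\log C_r+2nrA\big)\,.
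\]
Divide by $n$, let $n\to\infty$, and then let $r\to0$.
\end{proof}

\section{Transience and proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to check \eqref{eq:H} for $P_n$. We first recall why random walks in three dimensions are transient; no moment assumption is needed.

\begin{fact}\label{fact:transience}
Let $Y_1,Y_2,\ldots$ be i.i.d.\ vectors in $\R^3$ such that $\theta\cdot Y_1$ is not almost surely constant for any $\theta\neq0$. Then $W_n:=Y_1+\cdots+Y_n$ satisfies $|W_n|\to\infty$ almost surely.
\end{fact}

\begin{proof}
Let $\phi$ be the characteristic function of $Y_1$ and put $Y=Y_1-Y_2$. The kernels of the quadratic forms $Q_R(\theta)=\E[(\theta\cdot Y)^2\one_{|Y|\le R}]$ decrease with $R$ and have trivial intersection, so $Q_R$ is positive definite for some $R$. Since $1-\cos t\ge t^2/4$ for $|t|\le1$, there is $c>0$ such that
\[
|\phi(\theta)|^2=\E\cos(\theta\cdot Y)\le1-\tfrac14Q_R(\theta)\le e^{-2c|\theta|^2}\qquad\text{for }|\theta|\le1/R\,.
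\]
Given an integer $M\ge R$, let $\Theta$ be the difference of two independent uniform points of the ball $\{|\theta|\le1/(2M)\}$. Then $\Theta$ has a bounded density and $|\Theta|\le1/M$. Its characteristic function $\psi(x)=\E\cos(\Theta\cdot x)$ is a squared modulus, hence non-negative, and it is at least $\cos1>1/2$ when $|x|\le M$. By Fubini's theorem,
\[
\P(|W_n|\le M)\le2\,\E\,\psi(W_n)=2\,\E\,\phi(\Theta)^n\le2\,\E\,e^{-cn|\Theta|^2}=O(n^{-3/2})\,.
\]
The Borel--Cantelli lemma, applied for each $M$, finishes the proof.
\end{proof}

\begin{lemma}\label{lem:blowup}
If $\mu$ has infinite support, then almost surely the sequence $(P_n)$ satisfies \eqref{eq:H}.
\end{lemma}

\begin{proof}
Every disk contains one with rational center and radius, so it is enough to treat a single disk $D$. Choose distinct points $z_1,z_2,z_3\in D$ that are not atoms of $\mu$, and set
\[
X_j:=\Big(\frac1{z_i-Z_j}\Big)_{i=1}^3\in\C^3,\qquad\text{so that}\qquad
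X_1+\cdots+X_n=\Big(\frac{P_n'(z_i)}{P_n(z_i)}\Big)_{i=1}^3\,.
\]
For $\alpha\in\C^3\setminus\{0\}$, the rational function $w\mapsto\sum_i\alpha_i/(z_i-w)$ is non-constant and so takes each value finitely often. As $\mu$ has infinite support, no complex affine hyperplane of $\C^3$ carries the law of $X_1$. Any real affine subspace of dimension at most two lies in such a hyperplane. Thus, in $\C^3=\R^6$, the real affine span of the support of $X_1$ has dimension at least three.

Let $Y_j$ be the orthogonal projection of $X_j$ onto a real three-dimensional linear subspace parallel to this span. The $Y_j$ satisfy the hypothesis of Fact~\ref{fact:transience}, and so almost surely
\[
\sqrt3\,\|P_n'/P_n\|_D\ge|X_1+\cdots+X_n|\ge|Y_1+\cdots+Y_n|\to\infty\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\mu$ has finite support. A root of $P_n$ loses at most $k$ from its multiplicity after $k$ differentiations. By the strong law of large numbers, almost surely we have $\liminf_n\nu_n^{(k)}(\{a\})\ge\mu(\{a\})$ for every $k$ and every atom $a$. These masses $\mu(\{a\})$ add up to $1$, so $\nu_n^{(k)}\to\mu$.

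Now suppose that $\mu$ has infinite support. By the strong law and Lemma~\ref{lem:blowup}, there is an event of probability one on which $\mu_n\to\mu$ weakly and $(P_n)$ satisfies \eqref{eq:H}. On this event, for every $k$ and every smooth, compactly supported $f$, Proposition~\ref{prop:criterion} gives
\[
\frac{n-k}{n}\int f\,d\nu_n^{(k)}=\int f\,d\mu_n+o(1)\to\int f\,d\mu\,.
\]
Since $\nu_n^{(k)}$ and $\mu$ are probability measures on $\C$, convergence against these test functions implies weak convergence.
\end{proof}

\end{document}
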